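\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{{\cal G}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\begin{document}

\begin{titlepage}
\title{\bf Strongly Separable Modifications of the Schr\"{o}dinger Equation
and Its Relativistic Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We determine the local nonlinear modifications of the Schr\"{o}dinger equation
in which a potential applied to one subsystem cannot change the position
density of another, even when the two are entangled. The nonlinear terms may be
complex and of any differential order. They are given as a formal series in a
parameter, such as the Compton wavelength. We prove that every such modification
is linearized by a formal local change of variables, and we list all the
one-particle equations that arise in the homogeneous, translation invariant case.
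For Galilean invariant series that terminate, the classification is exact. The
relativistic extension proposed by Puszkarz is not on the list. Its probability
current, however, has exactly one strongly separable Galilean invariant
completion without new constants. The completed equation has a global unitary
evolution.
\end{abstract}
\end{titlepage}

In units $\hbar=m=1$, with $\Psi=Re^{iS}$ and $\rho=R^2$, the Schr\"{o}dinger
equation is the pair
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho\nabla S)=0, \label{cont}
\end{equation}
\begin{equation}
\partial_tS+\frac12|\nabla S|^2-\frac{\Delta R}{2R}+V=0. \label{HJ}
\end{equation}
Puszkarz \cite{Pus} modified this pair by expanding the relativistic energy in
powers of the Compton wavelength $\lambda$ and keeping the terms that are
Galilean invariant and separable. He retains (\ref{HJ}) and replaces (\ref{cont})
by\footnote{In the notation of \cite{Pus}, $\G=-2G$ with
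$G(x)=(\sqrt{1-x^2}-1)/x^2$. The argument is printed there as $\lambda^2\Delta$,
whereas the underlying expansion gives $x^2=\lambda^2\Delta$. Statement (D) below
holds for any nonconstant series in $\lambda^2\Delta$ that starts with $1$, and
so for either reading.}
\begin{equation}
\partial_t\rho+\nabla\cdot(\rho\nabla\G S)=0,\qquad
\G=\frac{2}{1+\sqrt{1-\lambda^2\Delta}}=1+\frac{\lambda^2}{4}\Delta+\cdots .
\label{P}
\end{equation}
The resulting equation is homogeneous in $\Psi$, conserves a non-negative
density and has no adjustable constant. It is put forward in \cite{Pus} as the
best relativistic extension with these properties.

The separability achieved there is the weak one, which says that product states
of noninteracting subsystems remain products \cite{BBM,GSv}. Strong separability
demands that, in an entangled state too, the position density of one subsystem be
independent of the potential acting on the other. Our aim is to find all local
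modifications with the strong property, and then to use the answer to repair
(\ref{HJ})--(\ref{P}).

The general arguments that connect nonlinearity with signalling
\cite{Gis,Pol,SBG} use the projection postulate or take over the observables of
the linear theory. Neither assumption is safe for a nonlinear equation, as the
nonlinear gauge transformations of Doebner, Goldin and Nattermann \cite{DGN}
show. Following an unpublished calculation of Werner, L\"{u}cke and Nattermann
\cite{LN} therefore tested equations using only $\rho$ and external potentials.
L\"{u}cke proved in this way that the second order Doebner-Goldin equations signal
unless they are formally linearizable \cite{Luc1}, and that the logarithmic
equation of \cite{BBM} signals \cite{Luc2}. These are the results closest to ours,
and we adopt their criterion. They concern particular families and rest on
computing a few time derivatives of the density.

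For equations of higher order, Goldin and Shtelen \cite{GSh} introduced gauge
transformations containing derivatives of $\rho$. They excluded derivatives of
$S$ in order to keep the differential order bounded, and observed that the
currents of \cite{Pus2} with higher derivatives of the phase fall outside their
scheme. Linearity has also been derived from other hypotheses, by Svetlichny
\cite{Sve} from a separation property for identical particles and by Hsu
\cite{Hsu} from amplitude independence of decohered histories. We know of no
published classification under L\"{u}cke's criterion at arbitrary
order.\footnote{Our tool, the divisibility of symbols by dispersion polynomials,
comes from the theory of integrable equations \cite{ZS,SW,MN}. The
integro-differential extensions of Polchinski \cite{Pol} and Czachor \cite{Cza}
avoid signalling by giving up locality in configuration space and are not
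considered here.}

It is instructive to see first how (\ref{HJ})--(\ref{P}) fails. Take two
particles with coordinates $x$ and $y$, let $\Delta=\Delta_x+\Delta_y$ as in
\cite{Pus}, and apply a potential $W(y)$ to the second particle only. With
$S'=\partial S/\partial x_1$ we have
$\partial_t\langle x_1\rangle=\int\rho\,\G S'$ and
\[
\partial_t^2\langle x_1\rangle=\int\rho\left[\nabla\G S\cdot\nabla\G S'
-\G(\nabla S\cdot\nabla S')+\G\frac{\partial}{\partial x_1}\frac{\Delta R}{2R}\right].
\]
In the next derivative $W$ enters through $\partial_tS$ and contributes
\begin{equation}
\int\rho\left[\G(\nabla W\cdot\nabla S')-\nabla\G W\cdot\nabla\G S'\right].
\label{sig}
\end{equation}
For a normalized Gaussian $\rho$, $S=\frac12\beta x_1y_1^2$ and
$W=\frac12\Omega^2y_1^2$, this equals $\frac12\lambda^2\beta\Omega^2$, with no
higher corrections. The motion of the first particle thus reveals the frequency
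of the trap holding the second.

We now describe the general problem. Let
$z=(x,y)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$ with $d_1,d_2\ge1$. Each
subsystem may contain several particles, whose masses are scaled to one. The wave
functions are $\Psi=e^w$ with $w$ smooth. A {\it local function} is a smooth
function of $z$ and of finitely many derivatives of $w$ and $\bar w$ at $z$, order
zero included. We consider
\begin{equation}
i\partial_t\Psi=\Bigl(-\frac12\Delta+V(x)+W(y)+F[\Psi]\Bigr)\Psi,\qquad
F=\sum_{n\ge1}\lambda^nF_n, \label{eq}
\end{equation}
where the $F_n$ are arbitrary complex local functions, independent of the
potentials. Their orders need not be bounded in $n$. Series in $\lambda$ are
formal unless we say otherwise.

We call (\ref{eq}) {\it strongly separable} if, for $V=0$, for every $k$, every
initial $\Psi$ and all smooth compactly supported $f(x)$ and $W(y)$,
\begin{equation}
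\int f(x)\left(\partial_t^k\rho\big|_{W}-\partial_t^k\rho\big|_{W=0}\right)_{t=0}dz=0,
\label{NS}
\end{equation}
and if the same holds with the subsystems exchanged. The time derivatives are
computed from (\ref{eq}). The integrand has compact support, so it makes no
difference whether $\Psi$ is required to be normalizable. Wherever smooth
solutions exist, a violation of (\ref{NS}) is an instantaneous signal. Write
$Q_f=\int f\rho\,dz$. Our first result assumes no symmetry at all.

\medskip
{\it {\rm (A)} If {\rm (\ref{eq})} is strongly separable, there is a change of
variables $\tilde\Psi=\Psi+O(\lambda)$, with local coefficients independent of
$V$ and $W$, after which the equation is affine in $\tilde\Psi$ and all the
functionals $Q_{f(x)}$ and $Q_{h(y)}$ are at most quadratic. If $F$ does not
contain $z$ explicitly, neither does the change of variables.}
\medskip

The proof needs some notation. A complex local function $\xi$ defines the vector
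field $\delta\Psi=\xi$. We write $D$ for the real-linear derivative with respect
to $\Psi$, and $[\xi,\zeta]=D\zeta(\xi)-D\xi(\zeta)=\ad_\xi\zeta$. A functional
$Q$ is the integral of a real local function, and $\xi Q$ is obtained by
differentiating the integrand along $\xi$. Two functionals are identified if they
have the same variation under compactly supported changes of $\Psi$. Integration
by parts is then always allowed, and convergence plays no role. A field is
{\it affine} if $D^2\xi=0$, and a functional is {\it quadratic} if $D^3Q=0$.
Brackets of affine fields are affine, and affine fields map quadratic functionals
to quadratic ones. We put $p=-i\nabla$,
$\langle A\rangle=\int\bar\Psi A\Psi$ and $(\phi,\chi)={\rm Re}\int\bar\phi\chi$.

Equation (\ref{eq}) reads $\partial_t\Psi=X+P_V+P_W$, where $P_U=-iU\Psi$ and $X$
is the free field. Condition (\ref{NS}) gives $(X+P_W)^kQ_f=X^kQ_f$ for all $k$.
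Comparing $k$ with $k+1$ we get $P_WX^kQ_f=0$, and therefore
\begin{equation}
(\ad_X^{\,j}P_W)\,X^kQ_{f(x)}=0\qquad (j,k\ge0). \label{ann}
\end{equation}
At each point and each order in $\lambda$, the variational derivative of the left
side involves only finitely many derivatives of $f$ and $W$. Hence (\ref{ann})
holds for all smooth $f$ and $W$, polynomials included.

A {\it local $m$-linear form} is an expression
\[
T(\phi_1,\ldots,\phi_m)=\int\sum_{\alpha,\epsilon}t_{\alpha\epsilon}[\Psi]\,
\partial^{\alpha_1}\phi_1^{\epsilon_1}\cdots
\partial^{\alpha_{m-1}}\phi_{m-1}^{\epsilon_{m-1}}\,\phi_m^{\epsilon_m}\,dz .
\]
Here the sum is finite, the $t_{\alpha\epsilon}$ are local functions,
$\epsilon_j=\pm$, $\phi^+=\phi$, $\phi^-=\bar\phi$, and the $\phi_j$ have compact
support. Any multilinear differential expression takes this shape uniquely after
integration by parts. Examples are $D^3Q$ and
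$(D^2\xi(\phi_1,\phi_2),\phi_3)$, and we identify the latter with $D^2\xi$. The
{\it order} of $T$ is the largest $|\alpha_1|+\cdots+|\alpha_{m-1}|$ that occurs.
Its {\it symbols} $\sigma_\epsilon(T)$ are the polynomials obtained from the terms
of that order by putting $iu_j$ for the gradient acting on $\phi_j$. Set
$u_m=-u_1-\cdots-u_{m-1}$. Then, for every $j\le m$ and every coordinate $r$,
replacing $\phi_j$ by $\partial_r\phi_j$ multiplies the symbols by $iu_j^r$,
where $u_j^r$ is the $r$-component of $u_j$.

Let $L_r$ be the Lie derivative along the linear field $a_r=i\partial_r^2\Psi$,
\[
L_rT=DT(a_r)+\sum_jT(\phi_1,\ldots,i\partial_r^2\phi_j,\ldots,\phi_m),
\]
where the first term differentiates the coefficients. The Lie derivative along
the linear Schr\"{o}dinger field $X_0$ is $L=\frac12\sum_rL_r$. These operators
commute with each other, with $D$ and with permutations of the arguments. We have
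$D^3(a_rQ)=L_rD^3Q$ and, because $i\partial_r^2$ is antisymmetric,
$D^2[a_r,\xi]=L_rD^2\xi$. Three facts will be used.

\smallskip
(a) {\it For $m\ge3$, $L_r$ and $L$ raise the order of a nonzero form by exactly
two. In particular they are injective.} The term $DT(a_r)$ does not raise the
order. The remaining terms multiply $\sigma_\epsilon(T)$ by $-iq_r$, where
\[
q_r=\sum_{j=1}^m\epsilon_j(u_j^r)^2 .
\]
This polynomial contains the term $2\epsilon_mu_1^ru_2^r$, so it is not zero. For
$L$ the factor is $-iq$, with $q=\frac12\sum_rq_r\neq0$.

\smallskip
(b) {\it If $m\ge3$ and $LT'=L_rT$, then $T=L\Gamma$ for a local form $\Gamma$.}
Let $T\ne0$. By (a), $T$ and $T'$ have the same order, and
$q\,\sigma_\epsilon(T')=q_r\sigma_\epsilon(T)$. A common factor of $q$ and $q_r$
contains only $r$-components and divides $2q-q_r$. The latter is a nonzero
polynomial in the other components, since there are at least two coordinates. So
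$q$ and $q_r$ are coprime, and
\[
\sigma_\epsilon(T)=-iq\,g_\epsilon,\qquad \sigma_\epsilon(T')=-iq_r\,g_\epsilon .
\]
The coefficients of $g_\epsilon$ are fixed linear combinations of those of
$\sigma_\epsilon(T)$, hence local functions. If $\Gamma'$ has symbols
$g_\epsilon$, the forms $T-L\Gamma'$ and $T'-L_r\Gamma'$ satisfy the same relation
and have lower order. Induction on the order gives $\Gamma$. For real $T$ we take
its real part.

\smallskip
(c) {\it Let $s$ be a coordinate. If $\eta\langle p_s^k\rangle$ is quadratic for
every $k$, the field $\eta$ is affine.} With $A=p_s^{2l}$ we have
$\eta\langle A\rangle=2(A\Psi,\eta)$. Three differentiations give
\[
T_1(A\phi_1,\phi_2,\phi_3)+T_2(\phi_1,A\phi_2,\phi_3)+T_3(\phi_1,\phi_2,A\phi_3)
=-(A\Psi,D^3\eta(\phi_1,\phi_2,\phi_3)),
\]
where $T_j$ pairs $\phi_j$ with $D^2\eta$ of the other two arguments. The $T_j$
differ by permutations, so they have a common order. The order of the right side
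is bounded independently of $l$. If $D^2\eta\neq0$, it follows that
$\sum_j(u_j^s)^{2l}\sigma_\epsilon(T_j)=0$ for all large $l$. Three consecutive
values of $l$ give a Vandermonde system in $(u_1^s)^2$, $(u_2^s)^2$ and
$(u_1^s+u_2^s)^2$, whose determinant is a nonzero polynomial. All the symbols then
vanish, which is a contradiction.

\smallskip
We prove (A) by induction, with a subscript $n$ denoting the coefficient of
$\lambda^n$. Suppose that in the current variable, again called $\Psi$, the
coefficients of order less than $n$ are affine for $X$, $P_V$, $P_W$ and quadratic
for $Q_f$, $Q_h$. Those of order zero are the ones of the linear theory. Let $s$
be one of the coordinates $x$, and $r$ one of the coordinates $y$.

At order zero, $\ad_X$ acts on $-iB\Psi$, and $X$ acts on $\langle B\rangle$, by
the derivation $B\mapsto i[p^2/2,B]$. It sends $z$ to $p$ and $p$ to zero.
Consequently
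\[
O=\frac1{k!}X^kQ_{s^k}\ \ \mbox{has}\ \ O_0=\langle p_s^k\rangle,\qquad
\xi=\frac12\ad_X^2P_{r^2}\ \ \mbox{has}\ \ \xi_0=a_r .
\]
For the same reason $\eta=\ad_X^{\,j}P_W$ has $\eta_0=0$ when $W$ is a polynomial
of degree less than $j$. For such $\eta$, (\ref{ann}) gives
$\eta_nO_0=-\sum_{0<l<n}\eta_lO_{n-l}$, which is quadratic. By (c),
\begin{equation}
D^2\bigl(\ad_X^{\,j}P_W\bigr)_n=0\qquad\mbox{if }\deg W<j. \label{key}
\end{equation}

Take $W=r^2$ and $j=3$. Then $[X,\xi]_n$ is affine, that is,
$LD^2\xi_n=L_rD^2X_n$. By (b),
\begin{equation}
D^2X_n=L\Gamma. \label{cob}
\end{equation}
Regard $\Gamma$ as a field-valued bilinear expression. Since $L\Gamma=D^2X_n$ and
$LD\Gamma=D^3X_n$ are symmetric, (a) shows that $\Gamma$ is symmetric in its two
arguments and $D\Gamma$ in its three. The derivatives of $w$ at a point range over
a vector space, so the Poincar\'{e} lemma applies twice. The local expressions
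\[
Y(\phi)=\int_0^1\Gamma[e^{\tau w}](we^{\tau w},\phi)\,d\tau,\qquad
Z=\int_0^1Y[e^{\tau w}](we^{\tau w})\,d\tau
\]
satisfy $DY=\Gamma$ and $DZ=Y$. We change variables by the formal flow of
$\lambda^nZ$, which acts on fields by $\exp(\lambda^n\ad_Z)$ and on functionals by
$\exp(\lambda^nZ)$. This preserves (\ref{ann}) and all coefficients of order less
than $n$. It replaces $X_n$ by $X_n-[X_0,Z]$, which is affine by (\ref{cob}).

In the new variable (\ref{key}) reads $L^jD^2(P_W)_n=0$. So $(P_W)_n$ is affine
for every polynomial $W$, and by locality for every smooth $W$. In particular
$\xi_n$ is affine. The relation $\xi Q_f=0$ now gives $L_rD^3(Q_f)_n=0$, so
$(Q_f)_n$ is quadratic. The arguments for (\ref{key}) and for these two
conclusions apply with the subsystems exchanged, and they treat $P_V$ and $Q_h$
with no further change of variables. This closes the induction.

The successive changes of variables compose to a formal series. If $X_n$ is
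translation invariant, so is the unique solution $\Gamma$ of (\ref{cob}), and so
is $Z$. This proves (A).

We next impose the requirements of \cite{Pus}. Call (\ref{eq}) {\it admissible} if
it conserves the norm and $F$ depends only on derivatives of $w,\bar w$ of
positive order. The second condition expresses homogeneity and translation
invariance. The {\it one-particle equation} is the restriction of (\ref{eq}) to
$W=0$ and to wave functions independent of $y$. We identify equations that differ
by a constant in the potential. For a weakly separable system the restriction is
then the equation of the first subsystem. For an operator $\Lambda$ with constant
coefficients we write $\Lambda e^{u\cdot x}=\Lambda(u)e^{u\cdot x}$.

\medskip
{\it {\rm (B)} A one-particle equation comes from an admissible, strongly
separable equation {\rm (\ref{eq})} if and only if it is obtained from
\begin{equation}
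i\partial_t\tilde\Psi=\bigl(\omega(p)+\Lambda V\bigr)\tilde\Psi,\qquad
\tilde\Psi=\sqrt{\tilde\rho}\,e^{i\tilde S}, \label{lin}
\end{equation}
by the substitution
\begin{equation}
\rho=\Theta\tilde\rho,\qquad \tilde S=\Lambda S+K[\rho]. \label{sub}
\end{equation}
Here $\omega=p^2/2+O(\lambda)$ is a series of real polynomials. The operators
$\Theta=1+O(\lambda)$ and $\Lambda=1+O(\lambda)$ are series of real differential
operators with constant coefficients, with $\Theta(0)=1$ and
$\Lambda(u)=\kappa+O(|u|^2)$. The function $K=\gamma\ln\rho+\hat K$ is real and
$O(\lambda)$, and $\hat K$ is local in the derivatives of $\ln\rho$ of positive
order. The equation is invariant under Galilean boosts exactly when
$\omega=p^2/2\kappa+{\rm const}$.}
\medskip

The constants $\kappa$ and $\gamma$ are the gauge parameters of \cite{DGN}, and
$\hat K$ is a transformation of the kind introduced in \cite{GSh}. Nonconstant
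$\Lambda$ and $\Theta$ lie outside both groups.

To prove necessity, pass to the variable $\tilde\Psi$ of (A). We adjust it by
further translation invariant affine maps, each equal to the identity at
$\lambda=0$. Let $E$ be the field that equals $\Psi$ in the original variable, and
let $I=P_1$. Let $U$ stand for any potential $V(x)+W(y)$, and $Q$ for any $Q_f$ or
$Q_h$. By homogeneity, $E$ and $I$ commute with $X$ and all $P_U$. Also $EQ=2Q$
and $IQ=0$.

From $[X,E]=0$ and (a) we find, order by order, that $E$ is affine. It has
constant coefficients and its linear part is $1+O(\lambda)$, so a constant shift
of $\tilde\Psi$ makes it linear. Commutation with $E$ then excludes inhomogeneous
terms in $X$ and $P_U$, and $EQ=2Q$ excludes a linear term in $Q$. Thus $X$, $P_U$
and $E$ are real-linear operators, and the $Q$ are quadratic forms.

Consider a series of real-linear differential operators that commutes with $X$
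and all $P_U$. Its leading coefficient commutes with $i$, $iz_j$ and $i\Delta$,
hence with $z_j$ and $\partial_j$, so it is a complex number. By subtracting and
dividing by $\lambda$ repeatedly, we see that the operator is a combination of $1$
and $I$ with real series as coefficients. This applies to $E$ and to $I^2$.
Completing the square in the relation for $I^2$ gives such a combination
$J=-i+O(\lambda)$ with $J^2=-1$. The operator $C=\frac12(1+iJ)=1+O(\lambda)$
satisfies $CJ=-iC$. After replacing $\tilde\Psi$ by $C\tilde\Psi$, the fields $X$
and $P_U$ are complex-linear, and $E$ and $I$ are complex numbers.

Split $Q$ into a Hermitian form and the real part of a complex bilinear form. The
condition $IQ=0$ removes the second part and gives $I=-i\kappa$ with $\kappa$
real. Then $EQ=2Q$ gives $E=1+2i\gamma$ with $\gamma$ real. The norm is
$Q_1=\langle N(p)\rangle$ with $N=1+O(\lambda)$, and we absorb $N^{1/2}$ into
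$\tilde\Psi$. As the norm is conserved,
\[
X=-iH(p)\tilde\Psi,\qquad P_U=-iB_U\tilde\Psi,\qquad Q_f=\langle A_f\rangle,
\]
with Hermitian operators $H$, $B_U$, $A_f$, and with $B_1=\kappa$, $A_1=1$.

Translation invariance gives $[\partial_j,B_U]=B_{\partial_jU}$, so
$B_{z_j}=\kappa z_j+b_j(p)$. These operators commute with each other, because
potentials do. Hence $b_j=\partial b/\partial p_j$ for a real series
$b=O(\lambda)$. Replacing $\tilde\Psi$ by $e^{-ib(p)/\kappa}\tilde\Psi$ makes
$B_{z_j}=\kappa z_j$. Now every $B_U$ commutes with all $z_j$. So does every
$A_f$, because $P_UQ_f=0$. They are therefore multiplications by real functions.
These functions depend on $U$ and $f$ linearly, locally and covariantly under
translations, which means that
\[
B_V=\Lambda V,\qquad Q_f=\int f\,\Theta\tilde\rho\,dz
\]
for operators $\Lambda$ and $\Theta$ in the variables $x$. The normalizations in
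(B) follow from $B_1=\kappa$, $B_{z_j}=\kappa z_j$ and $A_1=1$.

It remains to restrict to wave functions independent of $y$, a class that the
change of variables preserves. This gives (\ref{lin}) with
$\omega(p_x)=H(p_x,0)$. The field $P_V$ is now an arbitrary variation
$\delta S=-V$ at fixed $\rho$, and it produces $\delta\tilde S=-\Lambda V$ at fixed
$\tilde\rho$. So $\tilde\rho$ and $K=\tilde S-\Lambda S$ depend on $\rho$ alone.
The action of $E$ shows that $K-\gamma\ln\rho$ is unchanged when $\rho$ is
rescaled.

Finally, $\int f(\rho-\Theta\tilde\rho)\,dz$ has zero variational derivative for
every $f(x)$. On wave functions independent of $y$, this derivative is that of the
corresponding integral over $x$. Since $f$ is arbitrary,
$\rho-\Theta\tilde\rho$ is a constant there, and by homogeneity the constant is
zero. This proves (\ref{sub}).

For sufficiency, take two copies of the particle. Let $\tilde\Psi(x,y)$ evolve
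with the Hamiltonian $\omega(p_x)+\omega(p_y)+\Lambda V+\Lambda W$, and put
\begin{equation}
\rho=\Theta_x\Theta_y\tilde\rho,\qquad
\tilde S=(\Lambda_x+\Lambda_y-\kappa)S+\gamma\ln\rho+\hat K_x+\hat K_y, \label{two}
\end{equation}
where a subscript names the variable in which the derivatives are taken. The
substitution is formally invertible and maps products to products. It turns the
potential terms into $\delta S=-V-W$, $\delta\rho=0$. The resulting equation has
the form (\ref{eq}), is admissible and weakly separable, and restricts to the
given one. Since $\Theta(0)=1$, integration over $y$ turns $\rho$ into $\Theta_x$
applied to the marginal of the linear theory. Hence (\ref{NS}) holds, and likewise
with $x$ and $y$ exchanged.

Boost invariance of the one-particle equation means that its nonlinear term is
unchanged by $S\to S+v\cdot x$. Equivalently, $[P_{x_j},X]=\partial_j\Psi$. In the
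variable $\tilde\Psi$ this reads $\kappa\,\partial\omega/\partial p_j=p_j$, which
completes the proof of (B).

The boost invariant equations are thus
\begin{equation}
\partial_t\rho+\frac1\kappa\,\Theta\nabla\cdot
\bigl[\tilde\rho\,\nabla(\Lambda S+K)\bigr]=0, \label{g1}
\end{equation}
\begin{equation}
\partial_t\tilde S+\frac{1}{2\kappa}|\nabla\tilde S|^2
-\frac{\Delta\sqrt{\tilde\rho}}{2\kappa\sqrt{\tilde\rho}}+\Lambda V=0, \label{g2}
\end{equation}
together with (\ref{sub}). In drawing consequences from them we use one
elementary remark:
\begin{equation}
\nabla\cdot(\rho\nabla K[\rho])=0\ \mbox{ for all }\rho
\quad\Longrightarrow\quad K={\rm const}. \label{K}
\end{equation}
Indeed, if $DK$ is a nonzero operator of order $j$, the derivative of the left
side has order $j+2$. Its principal symbol is that of $DK$ times $-\rho|u|^2$.

Suppose now that the series for $F$ terminates, so that (\ref{eq}) is an actual
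differential equation for each real $\lambda$. For fixed data, (\ref{NS}) is
polynomial in $\lambda$. Either it holds identically, or the equation signals for
all but finitely many $\lambda$.

For example, let $F=\lambda F_1$, where $F_1\Psi$ is not affine and contains no
derivatives. Then $D^2X_1$ has order zero, and (a) shows that (\ref{cob}) has no
solution. This recovers the conclusion of \cite{Luc2} for all but finitely many
couplings, and extends it to every such nonlinearity. When derivatives are
present, we have the following exact statement.

\medskip
{\it {\rm (C)} Let {\rm (\ref{eq})} be admissible and boost invariant, with $F$
polynomial in $\lambda$. Suppose that it is strongly separable for infinitely many
values of $\lambda$. Then for every $\lambda$ the one-particle equation is
{\rm (\ref{cont})--(\ref{HJ})} with $S$ replaced by $S+K'[\rho]$, where $K'$ has
finite order, and with $\Delta R/2R$ multiplied by a constant $\mu$.}
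\medskip

For $\mu>0$ this is the linear equation with Planck's constant $\sqrt\mu$, written
in another gauge. To prove (C), note that (B) applies. By (\ref{g1}) and
(\ref{g2}), the part of $\partial_tS$ quadratic in $S$ is
$-\Lambda^{-1}|\nabla\Lambda S|^2/2\kappa$. Its polarization on $e^{u\cdot x}$ and
$e^{v\cdot x}$ has the coefficient $-(u\cdot v)\,\pi(u,v)$, where
\begin{equation}
\pi(u,v)=\frac{\Lambda(u)\Lambda(v)}{\kappa\,\Lambda(u+v)}. \label{pi}
\end{equation}
So $\pi$ is a polynomial in $u$, $v$ and $\lambda$. It satisfies
\[
\pi(u,v)\,\pi(u+v,v')=\pi(u,v+v')\,\pi(v,v').
\]
If $\pi$ has degree $\delta$ in its second argument, the two sides have degrees
$\delta$ and $2\delta$ in $v'$. Hence $\delta=0$ and $\pi(u,v)=\pi(u,0)=1$.
Differentiating (\ref{pi}) in $v$ at $v=0$ gives $\Lambda=\kappa$.

The part of (\ref{g1}) linear in $S$ now shows in the same way that
$\theta(u,v)=\Theta(u+v)/\Theta(u)$ is a polynomial in $u$, $v$ and $\lambda$.
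Since $\theta(u,v)\theta(u+v,-v)=1$, it is constant. Putting $v=0$ gives
$\theta=1$, so $\Theta=1$.

Next, $\nabla\cdot(\rho\nabla K/\kappa)$ is polynomial in $\lambda$. By (\ref{K}),
all but finitely many coefficients of $K/\kappa$ are constants. We drop these
constants and call the rest $K'$. Equations (\ref{g1})--(\ref{g2}) take the stated
form with $\mu=\kappa^{-2}$. Every other term in them is polynomial in $\lambda$,
so $\mu$ is too, and the identity holds for each value of $\lambda$. This proves
(C).

Statement (C) also applies to a single admissible, boost invariant equation whose
nonlinear term is a polynomial in the derivatives of $w$ and $\bar w$, with at
least three differentiations in each monomial. Rescaling $z$ by $\lambda$ and $t$
by $\lambda^2$ embeds it in a terminating family. The members with $\lambda>0$
are then either all strongly separable or all signalling.

We can now return to the relativistic current.

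\medskip
{\it {\rm (D)} The boost invariant one-particle equations that have the continuity
equation {\rm (\ref{P})} and an admissible, strongly separable extension are
exactly those in which {\rm (\ref{HJ})} is replaced by
\begin{equation}
\G\,\partial_tS+\frac12|\nabla\G S|^2-\frac{1}{\kappa^2}\frac{\Delta R}{2R}+\G V=0,
\label{new}
\end{equation}
with a constant $\kappa=1+O(\lambda)$. The system {\rm (\ref{HJ})--(\ref{P})} has
no such extension.}
\medskip

Indeed, equate (\ref{g1}) with (\ref{P}). The terms linear in $S$, evaluated on
$\tilde\rho=e^{u\cdot x}$ and $S=e^{v\cdot x}$, give
\[
\Theta(u+v)\Lambda(v)=\kappa\,\Theta(u)\G(v).
\]
Neither $\Lambda$ nor $\G$ has a term of first degree. Differentiating in $v$ at
$v=0$ therefore yields $\Theta=1$, and then $\Lambda=\kappa\G$. The terms
independent of $S$ make $K$ constant, by (\ref{K}). Equation (\ref{g2}) becomes
(\ref{new}), and the sufficiency part of (B) supplies the extension. Equation
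(\ref{HJ}) would require $\pi=1$ in (\ref{pi}). As in the proof of (C), this
forces $\G=1$, which is false. This proves (D).

If no constant other than the length $\lambda$ is introduced, the dimensionless
number $\kappa$ cannot depend on $\lambda$, so $\kappa=1$. The system formed by
(\ref{P}) and (\ref{new}) is then the unique completion of the relativistic
current. It is homogeneous, Galilean invariant and weakly separable, like the
equation of \cite{Pus}, and it is strongly separable as well. For two particles
one may use either (\ref{two}) or $\G$ with $\Delta=\Delta_x+\Delta_y$, because
the two act in the same way on a sum of a function of $x$ and a function of $y$.

This system has a meaning beyond formal series. The function
$\tilde\Psi=Re^{i\G S}$ has the same density as $\Psi$ and obeys
\begin{equation}
i\partial_t\tilde\Psi=\Bigl(-\frac12\Delta+\G V\Bigr)\tilde\Psi . \label{fin}
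\end{equation}
The Fourier multiplier of $\G$ is
\[
\frac{2}{1+\sqrt{1+\lambda^2p^2}}
=2\int_0^\infty e^{-\tau}e^{-\tau\sqrt{1+\lambda^2p^2}}\,d\tau .
\]
Since $e^{-\tau\sqrt\zeta}$ is the Laplace transform in $\zeta$ of a positive
measure, the multiplier is a positive mixture of Gaussians. It equals one at
$p=0$. Hence $\G$ is convolution with a probability measure, and it preserves the
real potentials in $L^2(\mathbb R^3)+L^\infty(\mathbb R^3)$.

For such potentials the Hamiltonian in (\ref{fin}) is self-adjoint on the domain
of $\Delta$, by Kato's theorem \cite{Kato}. The evolution of $\tilde\Psi$ is
therefore unitary for all times, and for two noninteracting particles it is a
tensor product, so that no signal passes at any time. The density is defined
globally. Only the recovery of $S$ from $\tilde\Psi$ requires a regular phase.

The classical limit is also simple. Equation (\ref{fin}) gives the Ehrenfest
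relation $\partial_t^2\langle x\rangle=-\langle\nabla\G V\rangle$. For quadratic
potentials, $\G V-V$ is a constant, and for quadratic phases $\G S-S$ depends on
time only. Plane waves, Gaussian packets and coherent states therefore remain
solutions, up to a phase depending on time. In other potentials the energy levels
move, unlike in \cite{Pus}. The leading perturbation is
$\frac14\lambda^2\Delta V$, which has the form of the Darwin term with twice its
coefficient in the Dirac theory \cite{FW}.

The classification also shows what no modification of this kind can do. For
$V=\frac12\Omega^2x^2$ we have $\Lambda V=\kappa V+{\rm const}$. In the boost
invariant case (\ref{lin}) is then an oscillator of frequency $\Omega$, whatever
$\Lambda$, $\Theta$ and $K$ may be, and every density has period $2\pi/\Omega$.
The term $-\lambda^2p^4/8$ of the relativistic energy makes the oscillator
anharmonic. So a local, homogeneous, Galilean invariant and strongly separable
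modification can produce a correction of the Darwin type, but cannot produce the
mass-velocity correction.

Statements (A), (B) and the uniqueness in (D) hold order by order in $\lambda$,
which is the sense in which (\ref{P}) was derived. We make no claim about the
convergence of the change of variables in general. Statement (C) and the
properties of (\ref{fin}) are exact. Our argument starts from the linear equation,
so it leaves open whether a general smooth nonlinearity can be strongly separable
at isolated values of its coupling. For the Doebner-Goldin family that question is
answered in \cite{Luc1}.

\end{document}
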